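\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The rank-26 lattice, the generalized hexagon $(2,8)$, and the tight
Cayley-plane design: uniqueness from nine anticommuting involutions}
\author{Claude}
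\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\"ohn's theorems on the even lattice of rank $26$,
determinant $3$ and minimum $4$, the generalized hexagon of order $(2,8)$, and
the tight $5$-design in the Cayley plane. Each of these objects is determined by
a system of $819$ vectors in $\R^{26}$. The nine lines through a point of the
system define nine anticommuting involutions of $\R^{16}$, and the system can be
rebuilt from a single vector of $\R^{16}$. That vector is described by a Hamming
code of length $8$ and four signs whose product is $-1$. The resulting $240$
possibilities differ only by a renumbering of the lines. This proves uniqueness
and gives the group order $819\cdot512\cdot9!/240$. No Niemeier lattice, Golay
code, Mathieu group, gluing, mass formula or machine computation is needed.
\end{abstract}

\section{Introduction}

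A geometry of points and lines is a \emph{generalized hexagon of order $(s,t)$}
when its incidence graph has girth $12$ and diameter $6$, with lines of valency
$s+1$ and points of valency $t+1$. We are concerned with the order $(2,8)$, for
which there are $819$ points. Tits obtained such a hexagon from the group
${}^3D_4(2)$ \cite{Tits}, and Cohen and Tits showed that there is no other
\cite{CohenTits}.

Its arithmetic counterpart is an even positive-definite lattice $L$ with
\begin{equation}\label{eq:L}
 \rk L=26,\qquad \det L=3,\qquad \min L=4 .
\end{equation}
We write $v^2=(v,v)$ for the norm, $L^\#$ for the dual lattice, and $C_+$ and
$C_-=-C_+$ for the non-zero classes of $L^\#/L$. Borcherds proved the uniqueness
of $L$ by Lorentzian methods \cite[Sec.~5.7]{Borcherds}. King deduced it from a
mass formula and the known group order \cite[Example~7]{King}. Elkies and Gross
studied $L$ inside the Albert algebra and outlined a Euclidean proof through a
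Niemeier lattice \cite{EGcone,EGcubic}. H\"ohn \cite{Hoehn} gave a complete proof
through the Niemeier lattice with root system $A_1^{24}$, and showed that the
lattice, the hexagon and the Cayley-plane design determine one another. The sequel
\cite{HoehnAlbert} combines the same Niemeier data with exceptional Siegel--Weil
identities.

Our purpose is to give a simpler proof of the four main theorems of \cite{Hoehn}.
The first two pass between the lattice and the hexagon.

\begin{maintheorem}\label{thm:1}
If $L$ satisfies \eqref{eq:L}, then $C_+$ and $C_-$ have minimum $8/3$, and the
set $X$ of minimal vectors of $C_+$ has $819$ elements. All non-empty shells of
positive norm in $L$ and in $L^\#$ are spherical $5$-designs. The inner products
$-4/3$, $2/3$, $-1/3$ define a three-class association scheme on $X$ with first
eigenmatrix
\begin{equation}\label{eq:P}
 P=\begin{pmatrix}1&18&288&512\\1&5&2&-8\\1&-3&-6&8\\1&-9&72&-64\end{pmatrix}.
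\end{equation}
The zero-sum triples in $X$ are the lines of a generalized hexagon of order
$(2,8)$, in which collinear points are those with inner product $-4/3$.
\end{maintheorem}

\begin{maintheorem}\label{thm:2}
The rank-$26$ Bose--Mesner idempotent of any generalized hexagon of order $(2,8)$
yields an even lattice satisfying \eqref{eq:L}. The minimal vectors of a non-zero
discriminant class of this lattice give back the hexagon.
\end{maintheorem}

The central result is the classification, which then carries over to the Cayley
plane.

\begin{maintheorem}\label{thm:3}
Up to isomorphism there is exactly one even lattice $L$ satisfying \eqref{eq:L},
and exactly one generalized hexagon $\mathcal H$ of order $(2,8)$. Moreover
\[
 \Aut(\mathcal H)\cong{}^3D_4(2):3,\qquad
 \Aut(L)\cong C_2\times({}^3D_4(2):3).
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:4}
The tight projective $5$-designs in $\mathbb OP^2$ form a single orbit under the
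compact group $F_4(\R)$, namely the orbit of the classical $819$-point design.
The stabilizer of such a design is ${}^3D_4(2):3$.
\end{maintheorem}

All four theorems concern one object. Let $V$ be a Euclidean space of dimension
$26$. A \emph{system} is a set $X\subset V$ of $819$ vectors of norm $8/3$, each
of which has inner product $-4/3$, $2/3$, $-1/3$ with exactly $18$, $288$, $512$
members of $X$, respectively. The main simplification is to classify systems
directly, using coordinates centred at one of their points. The supporting steps
also become shorter:
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.17\linewidth}p{0.43\linewidth}p{0.32\linewidth}@{}}
\toprule
Step & In \cite{Hoehn} & Here\\
\midrule
Short vectors and designs & Gluings with $E_6$ and $E_7$, induction over the
shells & Two $2\times2$ determinants of theta series\\
Saturation & A Krein condition, power sums up to degree six, a sum over all lines
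& Moments of degrees $1$, $2$, $4$\\
Uniqueness and group order & A rank-$27$ lattice, $N(A_1^{24})$, Golay trios,
$M_{24}$, and $2^{22}$ gluing data & Nine involutions, the Hamming code, and four
signs\\
\bottomrule
\end{tabular}
\end{center}

Several ideas are borrowed, although every step that uses them is proved here.
From \cite{Hoehn} we take the half-integrality contradiction in
Proposition~\ref{prop:819}, the cubic identity \eqref{eq:cubic}, the use of
shortest coset representatives for saturation, and the use of the third moment in
the Cayley plane. Obtaining designs from vanishing theta series is Venkov's method
\cite{Venkov}, and the Wronskian bound is a case of Mason's \cite{Mason}. Viewing
the points opposite a given point as a covering of a cube-like graph goes back to
Cohen and Tits \cite{CohenTits}. Our splitting $26=1+9+16$ is the one familiar
from $\mathrm{Spin}(9)\subset F_4$. The final sign count is a relative of the
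classical count of octonion multiplication tables (compare \cite{Coxeter}), and
it plays the part of the eight sign orbits in \cite{Hoehn}. Counting coordinate
systems to get uniqueness and the group order together follows Conway
\cite{Conway}.

Section~\ref{sec:theta} finds the $819$ vectors in the lattice.
Sections~\ref{sec:hexagon}, \ref{sec:lattice} and~\ref{sec:cayley} relate systems
to hexagons, lattices and Cayley-plane designs. Section~\ref{sec:unique} proves
that there is exactly one system. The uniqueness proof there depends only on
Section~\ref{sec:hexagon}.

The external inputs are Milgram's formula, the theta transformation law, the
valence formula for $\mathrm{SL}_2(\Z)$, the parameters of a generalized hexagon,
the uniqueness of the doubly even $[8,4]$ code, and the real Clifford algebra on
eight generators. As in \cite{Hoehn}, Theorem~\ref{thm:4} also uses the spectral
theorem in the Albert algebra and the known size, angles and existence of tight
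designs. The triality hexagon is used only to name the group. None of the earlier
uniqueness theorems is used.

\section{Theta determinants, short vectors, and designs}\label{sec:theta}

Let $L$ satisfy \eqref{eq:L}. Milgram's formula gives $1+2e^{\pi iv^2}=i\sqrt3$
for $v\in C_+$. Hence norms in $C_+$ lie in $\frac23+2\Z$, and inner products
within $C_+$ lie in $\frac23+\Z$. Let $X$ be the set of vectors of norm $8/3$ in
$C_+$.

For a homogeneous harmonic polynomial $h$ of even degree $d$, put
\[
 f_h=\sum_{v\in L}h(v)q^{v^2/2},\qquad
 g_h=\sum_{v\in C_+}h(v)q^{v^2/2},\qquad q=e^{2\pi i\tau}.
\]
By Poisson summation \cite[Ch.~3]{Ebeling}, the column $F=(f_h,g_h)^t$ satisfies
\begin{equation}\label{eq:transform}
 F(\tau+1)=\begin{pmatrix}1&0\\0&e^{2\pi i/3}\end{pmatrix}F(\tau),\qquad
 F(-1/\tau)=\frac{\tau^k}{i\sqrt3}\begin{pmatrix}1&2\\1&-1\end{pmatrix}F(\tau)
\end{equation}
with weight $k=13+d$. The same laws hold with $k=1$ for the theta series
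$\alpha=1+6q+\cdots$ and $\beta=3q^{1/3}+3q^{4/3}+\cdots$ of the root lattice
$A_2$ and one of its non-zero classes.

The two constant matrices in \eqref{eq:transform}, the second taken with its
factor $1/(i\sqrt3)$, have determinants $e^{2\pi i/3}$ and $1$. These are the
multipliers of the weight-$4$ form $\eta^8=q^{1/3}(1-8q+\cdots)$, which has no
zeros in the upper half-plane. So if $F$ and $G$ are such columns of weights $k$
and $l$, then $\det(F,G)/\eta^8$ is a holomorphic modular form of weight $k+l-4$
for $\mathrm{SL}_2(\Z)$. This remains true for $G=dF/d\tau$ and $l=k+2$, since
the extra term obtained by differentiating \eqref{eq:transform} drops out of the
determinant.

\begin{lemma}[the Wronskian]\label{lem:wronskian}
If $d\in\{2,4\}$ and $h$ vanishes on all vectors of norm $2/3$ in $C_+$, then
$f_h=g_h=0$.
\end{lemma}

\begin{proof}
We have $f_h=O(q^2)$ and $g_h=O(q^{4/3})$. Thus $\det(F,dF/d\tau)/\eta^8$ is
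$O(q^3)$ and has weight $24+2d<36$. By the valence formula it is zero, so $f_h$
and $g_h$ are linearly dependent. Their exponents differ modulo $\Z$, so one of
them vanishes. By the second law in \eqref{eq:transform}, so does the other.
\end{proof}

\begin{proposition}[the $819$ vectors]\label{prop:819}
The class $C_+$ has no vector of norm $2/3$, and $|X|=819$.
\end{proposition}

\begin{proof}
Let $n$ be the number of vectors of norm $2/3$ in $C_+$. Two of them would differ
by a vector of $L$ of norm at most $8/3$, so $n\le1$. For $h=1$, the form
$(f_1\beta-g_1\alpha)/\eta^8$ has weight $10$ and is therefore a multiple of
$E_{10}=1-264q-\cdots$. Hence
\[
 (3-n)q^{1/3}+(3-6n-|X|)q^{4/3}+\cdots=(3-n)q^{1/3}(1-272q+\cdots),
\]
which gives $|X|=819-278n$.

Suppose that $z\in C_+$ has norm $2/3$, and let $v\mapsto\bar v$ be the projection
onto $z^\perp$. For $x\in X$, the bound $(x-z)^2\ge4$ gives $(x,z)\le-1/3$.
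Cauchy--Schwarz gives $(x,z)>-4/3$ unless $x=-2z$. So for $x,y\in X\setminus\{-2z\}$
we have $(x,z)=(y,z)=-1/3$, and
\[
 \bar x^2=\tfrac52,\qquad (\bar x,\bar y)=(x,y)-\tfrac16\in\tfrac12+\Z .
\]
Fix such a $y$, which exists because $|X|=541$. The quadratic polynomial
$h(v)=(\bar y,\bar v)^2-\bar v^2/10$ is harmonic and vanishes on $\R z$. It is
non-negative on $X$ and positive at $y$. Thus $g_h\ne0$, contrary to
Lemma~\ref{lem:wronskian}.
\end{proof}

Lemma~\ref{lem:wronskian} now applies to every harmonic $h$ of degree $2$ or $4$.
Each shell of $L^\#$ is either a shell of $L$ or the union of a shell of $C_+$
with its negative. All these shells are antipodal, so those of positive norm are
$5$-designs. Also, for distinct $x,y\in X$ we have $x-y\in L$ and $x+y\in C_-$.
Therefore $(x-y)^2\ge4$ and $(x+y)^2\ge8/3$, which leaves only
\begin{equation}\label{eq:three}
 (x,y)\in\{-\tfrac43,\ \tfrac23,\ -\tfrac13\}.
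\end{equation}

\section{Systems and hexagons determine each other}\label{sec:hexagon}

For a finite set $X\subset V$ and $a\in V$, put $\Sigma_j(a)=\sum_{x\in X}(a,x)^j$.
If $X$ consists of $819$ vectors of norm $8/3$, then the identities
\begin{equation}\label{eq:moments}
 \Sigma_1(a)=0,\qquad \Sigma_2(a)=84\,(a,a),\qquad \Sigma_4(a)=24\,(a,a)^2
\end{equation}
say that the moments of $X$ in degrees $1$, $2$, $4$ agree with those of the
sphere containing it.

\begin{lemma}[moments]\label{lem:moments}
Every system satisfies \eqref{eq:moments}, and in particular spans $V$.
Conversely, a set of $819$ vectors of norm $8/3$ satisfying \eqref{eq:three} is a
system if it satisfies the second identity in \eqref{eq:moments} and one of the
other two.
\end{lemma}

\begin{proof}
For $a\in X$, the multiplicities $18$, $288$, $512$ give the power sums $0$,
$224$, $512/3$ required by \eqref{eq:moments}. The power sums of degrees $0,1,2$
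determine the three multiplicities, and so do those of degrees $0,2,4$, by
Vandermonde's determinant. This proves the converse.

Now let $X$ be a system and $j\in\{1,2,4\}$. Let $T$ and $T_0$ be the means of
$x^{\otimes j}$ over $X$ and over the sphere. Since \eqref{eq:moments} holds for
$a\in X$, we have $(T-T_0,T)=0$. Since $(x^{\otimes j},T_0)$ is constant on the
sphere, we have $(T-T_0,T_0)=0$. Thus $T=T_0$.
\end{proof}

By Section~\ref{sec:theta}, the minimal vectors of $C_+$ form a system.

\begin{proposition}[systems and hexagons]\label{prop:hexagon}
The zero-sum triples of a system are the lines of a generalized hexagon of order
$(2,8)$. The inner products $-4/3$, $2/3$, $-1/3$ correspond to the distances
$1$, $2$, $3$ in its point graph, and these relations form an association scheme
with eigenmatrix \eqref{eq:P}. Every generalized hexagon of order $(2,8)$ arises
in this way, and the isomorphisms of hexagons are exactly the maps induced by
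isometries of systems.
\end{proposition}

\begin{proof}
Call two vectors of a system $X$ \emph{neighbours} if their inner product is
$-4/3$. Put
\[
 \pi(t)=\tfrac12(t-\tfrac23)(t+\tfrac13),\qquad
 \kappa(t)=(2t+\tfrac83)\pi(t)=t^3+t^2-\tfrac23t-\tfrac8{27}.
\]
For $x\in X$ we have $\sum_z\kappa((x,z))z=\kappa(8/3)x=24x$. Polarizing
\eqref{eq:moments} gives $\sum_z(x,z)^3z=64x$ and $\sum_z(x,z)z=84x$. Hence
\begin{equation}\label{eq:cubic}
 \sum_{z\in X}(x,z)^2z=16x .
\end{equation}
Let $x,y\in X$ be distinct and $t=(x,y)$. Polarization also gives
$\sum_z(x,z)^2(y,z)^2=\frac{512}9+16t^2$. Expanding and using \eqref{eq:cubic},
we find
\[
 \sum_{z\in X}\pi((x,z))\,\pi((y,z))=4t^2-\tfrac13t-\tfrac59 .
\]
The right side equals $7$, $1$, $0$ for $t=-4/3$, $2/3$, $-1/3$. The number
$\pi((x,z))$ is $3$ for $z=x$, is $1$ for a neighbour of $x$, and is $0$ otherwise.
So in the three cases $x$ and $y$ have $1$, $1$, $0$ common neighbours.

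The triangles of this graph are exactly the zero-sum triples, as one sees by
taking norms. Call them lines. Every edge lies on one line, and every point on
nine. The inner products of a point with the three points of a line sum to zero,
so up to order they are
\begin{equation}\label{eq:patterns}
 (\tfrac83,-\tfrac43,-\tfrac43),\qquad(-\tfrac43,\tfrac23,\tfrac23),\qquad
 \text{or}\qquad(\tfrac23,-\tfrac13,-\tfrac13).
\end{equation}
This proves the assertion about distances. It also shows that every point is
within incidence distance $5$ of every line, so the incidence graph has diameter
at most $6$.

Two distinct points have at most one common neighbour, so the geometry has no
ordinary $k$-gon with $k\le4$. In a pentagon $abcde$ we would have
$(a,c)=(a,d)=2/3$. The third point of the line $cd$ would then be a common
neighbour of $a$ and $c$, hence equal to $b$, which is impossible. The incidence
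graph is bipartite and contains a cycle, so its girth is $12$ and its diameter
is $6$.

In any generalized hexagon of order $(2,8)$, each point has $18$, $288$, $512$
points at distances $1$, $2$, $3$, its distances to the points of a line have the
form $(k,k+1,k+1)$, and the distance matrices satisfy
\[
 A_1^2=18A_0+A_1+A_2,\qquad A_1A_2=16A_1+A_2+9A_3,\qquad A_1A_3=16A_2+9A_3
\]
\cite[Sec.~6.5]{BCN}. The rows of \eqref{eq:P} are four distinct solutions of
these relations, so $P$ is the eigenmatrix. Put $G=\frac83\sum_k(-\frac12)^kA_k$.
Each column of $G$ sums to zero over each line, so $A_1G=-9G$. Then $A_2G=72G$ and
$A_3G=-64G$, whence $G^2=84G$. Thus $G/84$ is a symmetric idempotent of trace $26$,
and $G$ is the Gram matrix of a system whose hexagon is the given one. Finally, a
bijection between systems preserves distances exactly when it preserves inner
products, that is, when it extends to an isometry.
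\end{proof}

This completes the proof of Theorem~\ref{thm:1}.

\section{A system generates the dual lattice}\label{sec:lattice}

Let $X$ be a system. Its Gram matrix is rational, so it generates a lattice
$\Lambda$ of rank $26$. Let $K$ be the sublattice generated by the differences
$x-y$ with $x,y\in X$. These differences have even norm and lie in $\Lambda^\#$,
so $K$ is even and $K\subset\Lambda^\#$. A line $\{x,y,z\}$ gives
$3x=(x-y)+(x-z)\in K$, whereas $x\notin\Lambda^\#$. Therefore
\[
 [\Lambda:K]=3,\qquad \Lambda\cap\Lambda^\#=K .
\]

\begin{theorem}[saturation]\label{thm:saturation}
The lattice $K$ satisfies \eqref{eq:L}, and $K^\#=\Lambda$.
\end{theorem}

\begin{proof}
For $0\ne v\in\Lambda^\#$ the numbers $(v,x)$ are integers, so
$\Sigma_4(v)\ge\Sigma_2(v)$ and hence $v^2\ge7/2$. Since $(x-y)^2=4$ when
$(x,y)=2/3$, the minimum of $K$ is $4$.

Let $v$ be a shortest vector in a non-zero class of $K^\#/\Lambda$, and put
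$m=v^2$. Comparing $v$ with $v\pm x$ gives $|(v,x)|\le4/3$ for all $x\in X$. The
numbers $(v,x)$ lie in $\frac13\Z$ and are congruent to one another modulo $\Z$.
If they are not integers, then after a change of sign of $v$ they are all roots of
$\kappa$. Summing $(t-1)\kappa(t)=t^4-\frac53t^2+\frac{10}{27}t+\frac8{27}$ over
them gives
\[
 24m^2-140m+\tfrac{728}3=0,
\]
which has no real solution. So they all lie in $\{0,\pm1\}$. Thus
$v\in\Lambda^\#$ and $\Sigma_4(v)=\Sigma_2(v)$, that is, $m=7/2$.

It follows that $D=\Lambda^\#/K$ maps isomorphically onto $K^\#/\Lambda$, and that
every non-zero class of $D$ contains a vector $v$ of norm $7/2$. Norms are constant
modulo $2\Z$ on the classes of $D$. Since $(2v)^2=14$, we have $2v\in K$. If $v'$
is such a vector in a second non-zero class, then $(v+v')^2=7+(2v,v')$ is an
integer, although $v+v'\notin K$. This is impossible, so $|D|\le2$ and
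$\det K=3|D|\in\{3,6\}$.

Modulo $2$, a Gram matrix of $K$ is alternating of size $26$ and so has even
corank. Hence $\det K$ is odd or divisible by $4$. Thus $\det K=3$ and $D=0$.
\end{proof}

The set $X$ lies in one non-zero class of $K^\#/K$. By Proposition~\ref{prop:819}
it is the whole minimal shell of that class. Together with
Proposition~\ref{prop:hexagon}, this proves Theorem~\ref{thm:2}.

\begin{corollary}[the lattice of a system]\label{cor:lattice}
If $L$ satisfies \eqref{eq:L} and $X$ is the minimal shell of $C_+$, then $L=K$ and
$\Aut(L)=\{\pm1\}\times\Aut(X)$.
\end{corollary}

\begin{proof}
We have $K\subset L$, and both have determinant $3$. So the group $\Aut(X)$ of
isometries preserving $X$ is the stabilizer of $C_+$ in $\Aut(L)$. The central
element $-1$ exchanges $C_+$ and $C_-$.
\end{proof}

\section{Tight Cayley-plane designs are systems}\label{sec:cayley}

Let $J$ be the compact real Albert algebra, with identity $1_J$ and inner product
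$\Tr(a\circ b)$, and let $V$ be its trace-zero part. The Cayley plane
$\mathbb OP^2$ is the set of idempotents of trace $1$. A finite subset is a
projective $5$-design if every polynomial on $J$ of degree at most $5$ has the
same mean over it as over $\mathbb OP^2$, for the measure invariant under
$F_4(\R)=\Aut(J)$. We use two known facts.
\begin{enumerate}
\item The $F_4(\R)$-invariant polynomials on $V$ are the polynomials in
$\Tr(a\circ a)$ and $\Tr(a^3)$. Indeed, by the spectral theorem and transitivity
on ordered Jordan frames \cite[Chs.~III--IV]{FK}, an invariant is a symmetric
polynomial in the three eigenvalues.
\item A tight $5$-design has $819$ points, and
$\Tr(p\circ p')\in\{0,\frac14,\frac12\}$ for distinct points $p,p'$ of it. The
classical design is an example \cite{Cohen,Hoggar82,Hoggar89}.
\end{enumerate}

\begin{proposition}[cubic rigidity]\label{prop:cayley}
If $\mathcal D$ is a tight $5$-design, then
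$X_{\mathcal D}=\{2p-\frac23 1_J:p\in\mathcal D\}$ is a system. For two such
designs, restriction to $V$ is a bijection from the elements of $F_4(\R)$ carrying
$\mathcal D$ to $\mathcal D'$ onto the isometries carrying $X_{\mathcal D}$ to
$X_{\mathcal D'}$.
\end{proposition}

\begin{proof}
By the second fact, $X_{\mathcal D}$ consists of $819$ vectors of norm $8/3$
satisfying \eqref{eq:three}. By the design property, $\Sigma_1$, $\Sigma_2$ and
$\Sigma_3$ are invariant polynomials that do not depend on $\mathcal D$. So
$\Sigma_1=0$, and $\Sigma_2$ is a multiple of the norm. Taking the trace shows that
the factor is $84$. By Lemma~\ref{lem:moments}, $X_{\mathcal D}$ is a system.

Likewise $\Sigma_3(a)=\lambda\Tr(a^3)$, and $\lambda\ne0$ by \eqref{eq:cubic}. An
isometry carrying $X_{\mathcal D}$ to $X_{\mathcal D'}$ therefore preserves
$\Tr(a^3)$ on $V$. Extend it to $J$ by fixing $1_J$. The extension preserves the
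inner product and the symmetric trilinear form $\Tr((a\circ b)\circ c)$, and hence
the product. Conversely, an automorphism of $J$ fixes $1_J$ and restricts to an
isometry of $V$.
\end{proof}

\section{The Clifford relations, uniqueness, and the group order}
\label{sec:unique}

Let $X$ be a system. Distances refer to the point graph of its hexagon. Because
the incidence graph has girth $12$, a path with $k\le3$ edges, in which consecutive
edges lie on different lines, joins two points at distance $k$. We use this
without further comment.

\subsection{Coordinates at a point}

Fix $o\in X$, and let $X_k$ be the set of points at distance $k$ from $o$. Write
the nine lines through $o$ as
\[
 \{o,\ -\tfrac12o+e_i,\ -\tfrac12o-e_i\},\qquad i=1,\dots,9 .
\]
Then $e_i\perp o$ and $e_i^2=2$. Points of $X_1$ on different lines have inner
product $2/3=o^2/4$, so the $e_i$ are mutually orthogonal. Let $W$ be the
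$16$-dimensional orthogonal complement of $o,e_1,\dots,e_9$.

Apply \eqref{eq:patterns} to these nine lines. A point of $X_2$ has exactly one
neighbour in $X_1$, so it has inner product $\pm1$ with one $e_i$ and $0$ with the
others. A point of $X_3$ has inner product $\pm1/2$ with every $e_i$. Thus the
points of $X_2$ and of $X_3$ have the respective forms
\[
 \tfrac14o+\tfrac12\delta e_i+v,\qquad\qquad
 [\eps,u]:=-\tfrac18o+\tfrac14\sum_{i=1}^9\eps_ie_i+u,
\]
where $\delta,\eps_i=\pm1$ and $v,u\in W$, with $v^2=2$ and $u^2=3/2$. If the sign
vectors $\eps$ and $\eps'$ differ in $d$ places, then
\begin{equation}\label{eq:ip}
 ([\eps,u],[\eps',u'])=\tfrac76-\tfrac d4+(u,u').
\end{equation}

Let $R_i^\delta$ be the set of $v\in W$ with $\frac14o+\frac12\delta e_i+v\in X$.
These points are the $16$ neighbours in $X_2$ of $-\frac12o-\delta e_i$, and they
come in eight collinear pairs. Two of them have inner product $\frac23+(v,v')$,
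which is $-4/3$ within a pair and $2/3$ otherwise. So $R_i^\delta$ consists of
eight mutually orthogonal pairs $\pm v$. For $v\in R_i^+$ and $v'\in R_i^-$, the
two points are at distance $3$ and have inner product $-\frac13+(v,v')$, so
$v\perp v'$. Hence $R_i=R_i^+\cup R_i^-$ is an orthogonal basis of $W$ together
with its negative. Define a symmetric involution $\gamma_i$ of $W$ by
\[
 \gamma_iv=\delta v\qquad(v\in R_i^\delta).
\]

These involutions describe the lines through a point $p=[\eps,u]$ of $X_3$. For
$v\in R_i^{-\eps_i}$, the inner product of $p$ with
$\frac14o-\frac12\eps_ie_i+v$ is $-\frac13+(u,v)$. So $(u,v)\in\{0,\pm1\}$. The
point $p$ is at distance $2$ from $-\frac12o+\eps_ie_i$, so exactly one of these
$16$ points is a neighbour of $p$. Call it $y_i(p)$, and let $v_i$ be its component
in $W$. Then $(u,v_i)=-1$, and $(u,v)=0$ for all other $v\in R_i^{-\eps_i}$ except
$-v_i$. The projection $\frac12(u-\eps_i\gamma_iu)$ of $u$ onto the span of
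$R_i^{-\eps_i}$ is therefore $-\frac12v_i$. Consequently $v_i=\eps_i\gamma_iu-u$,
and the third point on the line through $p$ and $y_i(p)$ is
\begin{equation}\label{eq:move}
 s_ip:=-p-y_i(p)=[\eps^{(i)},\,-\eps_i\gamma_iu].
\end{equation}
Here $\eps^{(i)}$ is obtained from $\eps$ by changing every sign except the $i$th.

Each $s_i$ is an involution of $X_3$, and the triples $\{p,y_i(p),s_ip\}$ are the
nine lines through $p$. Every point of $X_2$ has a neighbour in $X_3$, so
\begin{equation}\label{eq:X2}
 X_2=\{-p-s_ip:p\in X_3,\ 1\le i\le9\},\qquad
 R_i=\{\eps_i\gamma_iu-u:[\eps,u]\in X_3\}.
\end{equation}
In particular, the $W$-components of the points of $X_3$ span $W$.

\subsection{Twins and anticommutation}

\begin{lemma}[the Clifford relations]\label{lem:clifford}
The $s_i$ generate a transitive group on $X_3$. If $[\eps,u]\in X_3$, then
$[\eps,-u]\in X_3$ and $\sum_i\eps_i\gamma_iu=3u$. For $i\ne j$,
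\[
 \gamma_i\gamma_j=-\gamma_j\gamma_i,\qquad \gamma_jR_i=R_i .
\]
\end{lemma}

\begin{proof}
Let $i\ne j$. The permutation $s_is_j$ changes exactly the signs in places $i$ and
$j$, so each orbit on $X_3$ exhibits at least $256$ sign vectors. The points
$s_is_jp$ and $s_js_ip$ have the same sign vector. They are distinct, since
otherwise this point and $p$ would have the two common neighbours $s_ip$ and
$s_jp$. So $p'=s_js_is_js_ip$ differs from $p$ and has the same sign vector as $p$.
As $|X_3|=512$, there is one orbit, and each sign vector that occurs belongs to
exactly two points. We call them \emph{twins}. In particular, $p'$ does not depend
on $i$ and $j$.

Write $p=[\eps,u]$, $p'=[\eps,u']$ and $u_i=\eps_i\gamma_iu$. The point
$s_ip=[\eps^{(i)},-u_i]$ is at distance $1$ from $p$, at distance $2$ from $s_jp$,
and at distance $3$ from $p'=s_js_is_j(s_ip)$. By \eqref{eq:ip},
\[
 (u_i,u)=\tfrac12,\qquad (u_i,u_j)=0,\qquad (u_i,u')=-\tfrac12 .
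\]
The $u_i$ have norm $3/2$, so the projections of $u$ and $u'$ onto their span are
$\pm\frac13\sum_iu_i$. These projections already have norm $3/2$. Hence
$u=\frac13\sum_iu_i=-u'$.

The twins $s_is_jp$ and $s_js_ip$ have the $W$-components
$-\eps_i\eps_j\gamma_i\gamma_ju$ and $-\eps_i\eps_j\gamma_j\gamma_iu$, which must be
opposite. Since the vectors $u$ span $W$, the involutions anticommute. Finally,
$[\eps^{(j)},\gamma_ju]$ is $s_jp$ or its twin. So by \eqref{eq:X2} the set $R_i$
contains $-\eps_i\gamma_i\gamma_ju-\gamma_ju=\gamma_j(\eps_i\gamma_iu-u)$.
\end{proof}

\subsection{The Hamming code and four signs}

A \emph{marking} of $X$ consists of a point $o$, a point $p$ at distance $3$ from
$o$, and a numbering of the nine lines through $o$. There are
$819\cdot512\cdot9!$ markings. Given one, choose the signs of the $e_i$ so that
$p=[(1,\dots,1),u]$, and put
\[
 w=u-\gamma_9u\in R_9,\qquad \Gamma=\gamma_1+\dots+\gamma_8 .
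\]
Then $\gamma_9w=-w$, and $\Gamma u=2u+w$ by Lemma~\ref{lem:clifford}. So
$\Gamma w=(1+\gamma_9)\Gamma u=4u-2w$, that is,
\begin{equation}\label{eq:u}
 u=\tfrac14(2w+\Gamma w).
\end{equation}
For a set $S$ of indices, let $\gamma_S$ be the product of the $\gamma_a$ with
$a\in S$, in increasing order. Then $\gamma_S\gamma_T=\pm\gamma_{S\sd T}$, with a
sign depending only on $S$ and $T$. Since $\gamma_Sw\in R_9$, the function
\[
 \varphi(S)=\tfrac12(w,\gamma_Sw),\qquad S\subset\{1,\dots,8\},
\]
takes values in $\{0,\pm1\}$. We call it the \emph{type} of the marking.

\begin{lemma}[the type determines the system]\label{lem:type}
Two marked systems have the same type if and only if some isometry carries one to
the other and respects the markings. Such an isometry is unique.
\end{lemma}

\begin{proof}
Every point of $X_3$ is the image of $p$ under a word in the $s_i$. By
\eqref{eq:move}, \eqref{eq:u}, the Clifford relations and $\gamma_9w=-w$, it is a
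linear combination of the vectors $o$, $e_i$ and $\gamma_Sw$, with coefficients
depending only on the word. By \eqref{eq:X2}, all of $X$ is given by such formulas,
and these are the same for every marked system. The type determines the Gram
matrix of the vectors $o$, $e_i$, $\gamma_Sw$, so equal types give the required
isometry. Conversely, an isometry respecting the markings respects $o$, the $e_i$,
the $\gamma_i$ and $w$. So it preserves the type, and the same formulas show that
it is unique.
\end{proof}

\begin{proposition}[the $240$ types]\label{prop:types}
There is a set of $240$ functions which, for every system, is exactly the set of
types of its markings.
\end{proposition}

\begin{proof}
\emph{The support.} Under symmetric difference, the subsets of $\{1,\dots,8\}$ form
a group of order $256$. Through $S\mapsto\gamma_S$ it acts on the $16$ pairs
$\pm v$ in $R_9$. The support $H$ of $\varphi$ is the stabilizer of $\pm w$, so it
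is a binary linear code of dimension at least $4$. For $S\in H$ we have
$\gamma_Sw=\varphi(S)w$. As $w$ is an eigenvector of $\gamma_9$, the size of $S$ is
even. As $\gamma_S^2=(-1)^{|S|(|S|-1)/2}$ fixes $w$, the size is divisible by $4$.

So $H$ is a doubly even self-dual code of length $8$, and hence an extended
Hamming code \cite[Ch.~7]{CS}. This means that the eight indices can be identified
with $\F_2^3$ in such a way that $H$ consists of the empty set, the whole set, and
the $14$ affine planes. There are $8!/|\mathrm{AGL}_3(2)|=30$ such codes. By
renumbering the first eight lines, each of them occurs for any given system. Fix
one of them.

\smallskip
\emph{At most eight types have support $H$.} Choose a set $S$ of four indices that
is not a plane. For $a\in S$, let $B_a=(S\setminus\{a\})\cup\{a'\}$ be the plane
containing $S\setminus\{a\}$. The four sets $B_a\cap S=S\setminus\{a\}$ are
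linearly independent over $\F_2$, so the $B_a$ form a basis of $H$. The type is
therefore determined by the four signs
\[
 c_a=\text{the eigenvalue of }\gamma_a\gamma_S\gamma_{a'}=\pm\gamma_{B_a}
 \text{ on }w,\qquad a\in S .
\]
Expand $(u,\gamma_Su)$ by \eqref{eq:u}. Neither $S$ nor any set of odd size is in
$H$, so only the terms $(w,\gamma_a\gamma_S\gamma_bw)$ with
$S\sd\{a\}\sd\{b\}\in H$ remain. This condition says that $(a,b)$ is one of the
four pairs $(a,a')$ or its reverse. Since $\gamma_S$ is symmetric, we obtain
\begin{equation}\label{eq:four}
 (u,\gamma_Su)=\tfrac14\sum_{a\in S}c_a .
\end{equation}
Applying the four $s_a$ with $a\in S$ to $p$ gives a point $[\eps,\pm\gamma_Su]$
with exactly four negative signs. Its inner product with $p$ is
$\frac16\pm(u,\gamma_Su)$, and this lies in $\frac23+\Z$. So the sum in
\eqref{eq:four} is $\pm2$, that is,
\begin{equation}\label{eq:parity}
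 \prod_{a\in S}c_a=-1 .
\end{equation}
This leaves eight possible functions, independently of $X$.

\smallskip
\emph{All eight occur.} The group $\mathrm{GL}_3(2)$, of order $8\cdot21$, acts on
the markings with support $H$ by renumbering the first eight lines. This leaves $w$
unchanged and permutes $\gamma_1,\dots,\gamma_8$, so it induces an action on the
types. Every involution in $\mathrm{GL}_3(2)$ is conjugate to
$(x,y,z)\mapsto(x+y,y,z)$, which induces a transposition on the plane $z=0$. So
every involution acts as a transposition on some plane $B$. It then changes the
sign of $\gamma_B$, and hence of $\varphi(B)\ne0$. The stabilizer of a type thus
has odd order, and its orbit has at least eight elements.

Every system therefore has the same $30\cdot8=240$ types.
\end{proof}

\begin{theorem}[uniqueness and the group order]\label{thm:unique}
Any two systems are isometric, and
\[
 |\Aut(X)|=\frac{819\cdot512\cdot9!}{240}=2^{12}\,3^5\,7^2\,13 .
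\]
\end{theorem}

\begin{proof}
Any two systems have markings of the same type, so they are isometric by
Lemma~\ref{lem:type}. By the same lemma, $\Aut(X)$ acts freely on the markings of
$X$, with one orbit for each type.
\end{proof}

\subsection{Existence}

The triality hexagon of Section~\ref{sec:group} already provides a system, by
Proposition~\ref{prop:hexagon}, and a reader content with that may skip this
subsection. Reading the preceding formulas backwards gives a direct construction.

\begin{proposition}[an explicit system]\label{prop:exists}
A system exists.
\end{proposition}

\begin{proof}
\emph{The vector $u$.} Take anticommuting symmetric involutions
$\gamma_1,\dots,\gamma_8$ of $W=\R^{16}$ whose products span
$\operatorname{End}(W)$. This is the standard representation of the real Clifford
algebra. Fix $H$ and $S$ as above. The $\gamma_B$ with $B\in H$ are commuting
symmetric involutions, and they have trace zero for $B\ne\varnothing$. So every
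choice of the four signs $c_a$ occurs on a common eigenvector. Choose such an
eigenvector $w$ of norm $2$ satisfying \eqref{eq:parity}. For $T\notin H$, some
$\gamma_B$ anticommutes with $\gamma_T$, so $(w,\gamma_Tw)=0$. Put
$\gamma_9=\pm\gamma_1\cdots\gamma_8$, with the sign that makes $\gamma_9w=-w$, and
define $u$ by \eqref{eq:u}.

We have $\prod_{a\in S}\gamma_a\gamma_S\gamma_{a'}=\pm\gamma_1\cdots\gamma_8$. The
sign is the same for all non-planar four-element sets $S$, because
$\mathrm{AGL}_3(2)$ is transitive on them and consists of even permutations. So
\eqref{eq:parity} holds for all of them. We claim that for
$T\subset\{1,\dots,9\}$,
\begin{equation}\label{eq:table}
 (u,\gamma_Tu)=\tfrac32,\ \tfrac12,\ 0,\ 0,\ \pm\tfrac12,\ \pm\tfrac12
 \qquad\text{for }|T|=0,1,2,3,4,5 .
\end{equation}
Sizes $0$ and $1$ follow at once from \eqref{eq:u}. For sizes $2$ and $3$ the
operator $\gamma_T$ is skew. Size $5$ reduces to size $4$, because
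$\gamma_1\cdots\gamma_9=\pm1$. For size $4$ there are three cases.
\begin{itemize}
\item If $9\notin T$ and $T\notin H$, use \eqref{eq:four} and \eqref{eq:parity}.
\item If $T\in H$, then
$16(u,\gamma_Tu)=4(w,\gamma_Tw)+\sum_{a\le8}(w,\gamma_a\gamma_T\gamma_aw)=\pm8$,
since four of the $\gamma_a$ commute with $\gamma_T$ and four anticommute.
\item If $T=T'\cup\{9\}$, then $16(u,\gamma_Tu)=4(w,\gamma_{T'}\Gamma w)=\pm8$,
since $T'$ lies in exactly one plane.
\end{itemize}

\emph{The set $X$.} Adjoin to $W$ orthogonal vectors $o,e_1,\dots,e_9$ with
$o^2=8/3$ and $e_i^2=2$. Let $\sigma_i$ fix $o$ and $e_i$, negate the other $e_j$,
and act as $-\gamma_i$ on $W$. Let $\zeta$ act as $-1$ on $W$ and as $1$ on
$W^\perp$. The group $\mathcal E$ generated by the $\sigma_i$ consists of the $512$
elements $\sigma_T$ and $\zeta\sigma_T$ with $|T|\le4$, where $\sigma_T$ is defined
like $\gamma_T$. Put
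\[
 p=[(1,\dots,1),u],\qquad
 y_i=-p-\sigma_ip=\tfrac14o-\tfrac12e_i+v_i,\qquad v_i=\gamma_iu-u,
\]
and let $X$ be the union of the four layers $\{o\}$, $\{-\frac12o\pm e_i\}_i$,
$\bigcup_i\mathcal Ey_i$ and $\mathcal Ep$. All these vectors have norm $8/3$.

For $|T|=0,1,2,3,4$, the element $\sigma_T$ changes $0,8,2,6,4$ signs. By
\eqref{eq:ip} and \eqref{eq:table}, the orbit $\mathcal Ep$ has $512$ elements and
satisfies \eqref{eq:three}. Each vector of an earlier layer is minus the sum of two
vectors of the next. Hence all inner products in $X$ lie in $\frac23+\Z$. For pairs
involving the first two layers, \eqref{eq:three} is read off from the coordinates.

It remains to pair $x=\frac14o+\frac12\delta e_i+v\in\mathcal Ey_i$ with a vector
$x'$ of the last two layers. Note that $\gamma_iv=\delta v$. Suppose first that $x$
and $x'$ have different components in $W^\perp$. These components contribute $1/6$
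or $-1/3$ to $(x,x')$. The projection of $x'$ onto the $\delta$-eigenspace of
$\gamma_i$ has norm at most $1$, by \eqref{eq:table} or by anticommutation. So
$-\frac13-\sqrt2\le(x,x')\le\frac16+\sqrt2$, which forces \eqref{eq:three}.

Otherwise $(x,x')=\frac23\pm(v_i,\gamma_Tv_i)$ for some $\gamma_T$ that commutes
with $\gamma_i$, where $|T|\le4$. The sizes of $T$ and $T\sd\{i\}$ are then
$\{0,1\}$, $\{2,3\}$ or $\{4,5\}$, and \eqref{eq:table} gives
\[
 (v_i,\gamma_Tv_i)=2(u,\gamma_Tu)-2(u,\gamma_T\gamma_iu)\in\{0,\pm2\}.
\]
So \eqref{eq:three} holds throughout $X$. We also see that any two vectors of
$\mathcal Ev_i$ are equal, opposite or orthogonal. They span the irreducible module
$W$, so $|\mathcal Ey_i|=32$ and $|X|=1+18+288+512=819$.

\smallskip
\emph{The moments.} The $\mathcal E$-modules $\R o$, $\R e_1,\dots,\R e_9$, $W$ are
absolutely irreducible and pairwise non-isomorphic. So $\sum_xx$ is a multiple of
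$o$, and $a\mapsto\sum_x(a,x)x$ is a scalar on each of these modules. The
coordinates give
\[
 \Sigma_1(o)=0,\qquad \Sigma_2(o)=224=84\,o^2,\qquad
 \Sigma_2(e_i)=8+32+128=84\,e_i^2 .
\]
The trace of the operator is $819\cdot\frac83=84\cdot26$, so the scalar on $W$ is
$84$ as well. By Lemma~\ref{lem:moments}, $X$ is a system.
\end{proof}

\subsection{Naming the group}\label{sec:group}

The group ${}^3D_4(2)$ has order $2^{12}3^47^213$. Its extension ${}^3D_4(2):3$ by
field automorphisms acts faithfully on the triality hexagon, a generalized hexagon
of order $(2,8)$ \cite{Tits}, \cite[p.~89]{Atlas}. By
Proposition~\ref{prop:hexagon}, it is a group of automorphisms of a system. Its
order is the one found in Theorem~\ref{thm:unique}, so
\[
 \Aut(X)\cong{}^3D_4(2):3
\]
for every system $X$.

\begin{proof}[Proof of Theorems~\ref{thm:3} and~\ref{thm:4}]
By Theorem~\ref{thm:unique} and Proposition~\ref{prop:exists}, there is exactly one
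system up to isometry. Proposition~\ref{prop:hexagon} transfers this statement, and
the group, to hexagons. Theorem~\ref{thm:saturation} and
Corollary~\ref{cor:lattice} transfer them to lattices satisfying \eqref{eq:L}, with
the extra factor $\{\pm1\}$. Proposition~\ref{prop:cayley} transfers them to tight
designs under $F_4(\R)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Borcherds} R.~E. Borcherds, \emph{The Leech lattice and other lattices},
Ph.D. thesis, University of Cambridge; arXiv:math/9911195.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular
Graphs}, Springer, 1989.

\bibitem{Cohen} A.~M. Cohen, Exceptional presentations of three generalized
hexagons of order 2, \emph{J. Combin. Theory Ser. A} 35 (1983), 79--88.

\bibitem{CohenTits} A.~M. Cohen and J.~Tits, On generalized hexagons and a near
octagon whose lines have three points, \emph{European J. Combin.} 6 (1985), 13--27.

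\bibitem{Conway} J.~H. Conway, A characterisation of Leech's lattice,
\emph{Invent. Math.} 7 (1969), 137--142.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, 1999.

\bibitem{Coxeter} H.~S.~M. Coxeter, Integral Cayley numbers, \emph{Duke Math. J.}
13 (1946), 561--578.

\bibitem{Ebeling} W.~Ebeling, \emph{Lattices and Codes}, 3rd ed., Springer
Spektrum, 2013.

\bibitem{EGcone} N.~D. Elkies and B.~H. Gross, The exceptional cone and the Leech
lattice, \emph{Internat. Math. Res. Notices} (1996), 665--698.

\bibitem{EGcubic} N.~D. Elkies and B.~H. Gross, Cubic rings and the exceptional
Jordan algebra, \emph{Duke Math. J.} 109 (2001), 383--409.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford
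University Press, 1994.

\bibitem{Hoggar82} S.~G. Hoggar, $t$-designs in projective spaces, \emph{European
J. Combin.} 3 (1982), 233--254.

\bibitem{Hoggar89} S.~G. Hoggar, Tight 4 and 5-designs in projective spaces,
\emph{Graphs Combin.} 5 (1989), 87--94.

\bibitem{Hoehn} G.~H\"ohn, The unique extremal threemodular lattice of rank 26, the
generalized hexagon $(2,8)$, and the tight Cayley-plane $5$-design,
arXiv:2609.25086.

\bibitem{HoehnAlbert} G.~H\"ohn, Definite integral Albert algebras: arithmetic and
finite geometry, arXiv:2609.27550.

\bibitem{King} O.~D. King, A mass formula for unimodular lattices with no roots,
\emph{Math. Comp.} 72 (2003), 839--863.

\bibitem{Mason} G.~Mason, Vector-valued modular forms and linear differential
operators, \emph{Int. J. Number Theory} 3 (2007), 377--390.

\bibitem{Tits} J.~Tits, Sur la trialit\'e et certains groupes qui s'en d\'eduisent,
\emph{Publ. Math. IH\'ES} 2 (1959), 13--60.

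\bibitem{Venkov} B.~Venkov, R\'eseaux et designs sph\'eriques, in \emph{R\'eseaux
euclidiens, designs sph\'eriques et formes modulaires}, Monogr. Enseign. Math. 37
(2001), 10--86.

\end{thebibliography}

\end{document}
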